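\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cl}{cl}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Fair Submodular Maximization over a Matroid with Exact Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a matroid on $n$ elements, a monotone submodular function, and lower and upper
quotas for $m$ groups of elements, Fair Matroid Monotone Submodular Maximization asks for
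a most valuable independent set that meets all quotas. Earlier algorithms for this problem
violate the quotas, take time exponential in the size of the solution, or lose more than a
constant factor. We give a $(1-1/e-\eps)$-approximation that meets every quota exactly and
runs in time $C(m,\eps)\poly(n)$. The groups may overlap, the matroid is arbitrary, and
the ratio $1-1/e$ is optimal.

The result holds more generally for matroid bases with a prescribed $m$-dimensional weight,
when the weights are bounded integers. For any number of disjoint groups, we also obtain
the same ratio in polynomial time, up to an additive loss of $\poly(m/\eps)$ times the
largest value of a single element.
\end{abstract}

\section{Introduction}

Maximizing a monotone submodular function over the independent sets of a matroid is a
standard model for selection with diminishing returns. Its approximability is settled.
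The continuous greedy algorithm achieves the ratio $1-1/e$~\cite{CCPV11}. A better
constant requires exponentially many value queries~\cite{NW78}, and is NP-hard to achieve
for coverage functions~\cite{Fei98}.

When the elements stand for people, or for data about people, one often requires that each
of several groups be represented neither too little nor too much. Adding a lower and an
upper quota for every group gives \emph{Fair Matroid Monotone Submodular Maximization}
(FMMSM)~\cite{EFNTT23,ETNV24,MST25}. The lower quotas make the problem much harder. The
feasible sets are no longer closed under taking subsets, so a violation cannot be fixed by
discarding elements.

El Halabi, Tarnawski, Norouzi-Fard and Vuong~\cite{ETNV24} asked whether FMMSM has a
constant-factor approximation with no violation of the quotas. When the number $m$ of
groups is unbounded, the problem contains submodular perfect matching, which Chekuri et
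al.~\cite{CRSVZ26} recently showed to be as hard to approximate as directed submodular
orienteering. That reduction has one group for every vertex on one side of a graph. It
says nothing about the typical setting, in which a large solution must respect the quotas
of a few groups.

We settle this setting. The optimal ratio $1-1/e$ can be approached with all quotas met
exactly, in time $C(m,\eps)\poly(n)$, even when the groups overlap. To our knowledge, no
ratio independent of $m$ was previously known in such a running time.

\subsection{Problem Formulation}
\label{sec:formulation}

Let $M$ be a matroid on a set $E$ of $n$ elements, given by an independence oracle. We
write $r$ for its rank function, $\cl$ for its closure operator, and $k=r(E)$. Let
$f\colon2^E\to\mathbb{Q}_{\ge0}$ be monotone and submodular, given by a value oracle.
Subtracting a constant, we assume $f(\varnothing)=0$. We write $S+e$ for $S\cup\{e\}$ and
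$f(e\mid S)=f(S+e)-f(S)$. In each model below, $\OPT$ is the largest value of a feasible
solution. Running times are expected times, and $\poly(n)$ includes a polynomial in the
bit length of the values of $f$.

\paragraph{Quotas.}
The input contains groups $V_1,\ldots,V_m\subseteq E$ and integers
$0\le\ell_i\le u_i\le n$. A set $S$ is feasible if it is independent and
$\ell_i\le|S\cap V_i|\le u_i$ for all $i\in[m]$. We speak of \emph{disjoint quotas} when
the groups are pairwise disjoint. This is the model of~\cite{EFNTT23,ETNV24,MST25}.

\paragraph{General case.}
The input contains weights $w\colon E\to\{-\Delta,\ldots,\Delta\}^m$, where $\Delta\ge1$,
and a target $\beta\in\Z^m$. A feasible solution is a base $B$ with
$w(B):=\sum_{e\in B}w(e)=\beta$. Quotas, disjoint or not, reduce to this model with
$\Delta=1$ (Lemma~\ref{lem:reduction}).

\subsection{Our Results}

Let $\eps\in(0,1/2)$. Both of the following algorithms are randomized and always return a
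feasible solution if one exists.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Disjoint quotas (Theorem~\ref{thm:disjoint}).} In time $\poly(n,m,1/\eps)$ we
obtain expected value at least
\[
(1-1/e-\eps)\OPT-O(m^5/\eps^2)\cdot\max_{e\in E}f(\{e\}).
\]
The additive term can be removed in time $n^{O(m^5/\eps^2)}$.
\item \emph{General case (Theorem~\ref{thm:general}).} We obtain expected value at least
$(1-1/e-\eps)\OPT$ in time $C(m,\Delta,\eps)\poly(n)$. In particular, this holds for FMMSM
with overlapping groups (Corollary~\ref{cor:fair}).
\end{enumerate}

Result~(ii) is our main theorem. Its ratio is optimal, because the lower bounds
of~\cite{NW78,Fei98} apply already to a single trivial quota. The function $C$ is triply
exponential, but it does not depend on the solution size $k$. Some superpolynomial
dependence on $m$ is to be expected, since feasibility alone is NP-hard for overlapping
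groups~\cite{CHV18}.

\subsection{Prior and Related Work}

For a cardinality constraint and disjoint groups, Celis, Huang and Vishnoi~\cite{CHV18}
obtained the ratio $1-1/e$ with exact quotas. For general matroids, the known
polynomial-time constant-factor algorithms relax the quotas. El Halabi et
al.~\cite{EFNTT23} lose a factor $2$ in the lower quotas. A subsequent paper~\cite{ETNV24}
achieves $1-1/e$ with the quotas met in expectation, and meets them exactly for a class of
decomposable objectives. It also shows that the multilinear relaxation has integrality gap
$\Omega(\sqrt n)$. Mahabadi, Sarkar and Tarnawski~\cite{MST25} obtain the ratio
$0.499\eps$ while keeping a $1-\eps$ fraction of each lower quota in expectation. A
constant number of general covering constraints can be combined with a matroid at the
price of a $1-\eps$ violation~\cite{MSSU19}.

\medskip

Chekuri et al.~\cite{CRSVZ26} study common independent sets of two matroids with a
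prescribed size $k$. Besides the equivalence with orienteering, they obtain the ratio
$1/2-\eps$ with size at least $(1-\eps)k$. With size exactly $k$, a logarithmic factor is
achievable~\cite{CRSVZ26,GST26}.

\medskip

Exact quotas and a constant ratio have been obtained together in time exponential in $k$.
El Halabi et al.~\cite{EFNTT23} give the ratio $1/2$. A recent
preprint~\cite[Corollary~7.7]{FPT26} gives $1-1/e-\eps$ in time
$n\cdot2^{O((k^2/\eps)\log(k/\eps))}$, also for non-monotone objectives. See
\cite{HW20,NVZ25} for related algorithms parameterized by the solution size. Our main
theorem removes the exponential dependence on $k$ and depends on the number of groups
instead.

\medskip

Eisenbrand, Rohwedder and W\k{e}grzycki~\cite{ERW24} proved that a base of prescribed
weight can be found in time $C(m,\Delta)\poly(n)$. We add a submodular objective to their
problem, and we rely on their sensitivity theorem. We also use continuous greedy and
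pipage rounding~\cite{AS04,CCPV11}, representative sets in the style of
Marx~\cite{Mar09} and Huang and Ward~\cite{HW20}, and the convolution of a submodular
function with a modular one~\cite{Lov83}. Augmenting paths were used to restore quotas
in~\cite{MST25}, and averaging the multilinear extension along a ray is familiar from
non-oblivious local search~\cite{FW14}.

\subsection{Technical Overview}

Continuous greedy finds a point of the base polytope with weight $\beta$ and large
multilinear value. We round this point to a base whose weight is nearly $\beta$, and then
repair the weight by exchanging a bounded number of elements.

\paragraph{Rounding with bounded error.}
Swap rounding~\cite{CVZ10} preserves value, but it can miss the target by about $\sqrt k$.
We instead perform two pipage steps simultaneously, chosen so that their effects on the
weight cancel. Such a double step can lose value, because two elements that rise together
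may be redundant. On a face of dimension $d$, however, there are $\Omega(d^2)$ double steps
to choose from, and the total redundancy among them is bounded. A random double step
therefore loses only an $O(1/d^2)$ fraction of the optimum. This series converges, so we
can descend to a face of constant dimension at negligible cost.

\paragraph{Protecting the valuable elements.}
The repair deletes few elements, but they may carry most of the value. Guessing the $q$
most valuable elements of the optimum avoids this, at a cost of $n^q$ in the running time.
To obtain a fixed exponent, we give each of these elements a \emph{slot}, and continuous
greedy fills each slot with a short list of candidates. One random candidate from each
list is then protected during the repair. The objective is modified so that an unprotected
element has only a small marginal value.

\paragraph{Keeping all choices feasible.}
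Every way of picking one candidate per slot must extend to a feasible base. We group the
elements into \emph{types} by their weights. By Rado's theorem, extendability then follows
from one rank inequality for each set of types. This lets us shrink the candidates for a
greedy step to a set of bounded size, one of whose members is as good as the optimal
element and preserves all the inequalities. We branch over that set.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Reduction to Exact Weights}

\begin{lemma}
\label{lem:reduction}
An instance with $m$ quotas reduces in polynomial time to an instance of the general case
with $\Delta=1$, the same $m$, and $O(mn)$ elements. If the groups are disjoint, every
weight is zero or a standard unit vector.
\end{lemma}

\begin{proof}
Let $w(e)$ be the indicator vector of $\{i:e\in V_i\}$. Add $k$ coloops of weight zero and
truncate the matroid to rank $k$. The bases of the result meet $E$ in exactly the
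independent sets of $M$. Next, for each $i$, add $u_i-\ell_i$ direct summands. Each is a
matroid of rank one on two parallel elements, whose weights are zero and the $i$th unit
vector. These summands can contribute any integer between $0$ and $u_i-\ell_i$ to
coordinate $i$. Put $\beta=(u_1,\ldots,u_m)$ and let $f$ ignore the new elements. The
feasible bases then meet $E$ in exactly the feasible sets.
\end{proof}

From now on we work with feasible bases. Two elements have the same \emph{type} if they
have the same weight. Let $E_1,\ldots,E_\tau$ be the type classes, so
$\tau\le(2\Delta+1)^m$. For $J\subseteq[\tau]$, put $E_J=\bigcup_{a\in J}E_a$.

The base polytope of $M$ is
\[
P=\{y\in\mathbb{R}^E_{\ge0}: y(S)\le r(S)\text{ for all }S\subseteq E,\ y(E)=k\}.
\]
Each of its edges is parallel to some $\chi_i-\chi_j$, where $\chi_i$ is the unit vector of
element $i$. Submodular function minimization and weighted matroid intersection take
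polynomial time, and so does linear optimization over
$P_\beta=\{y\in P:\sum_ey_ew(e)=\beta\}$. See~\cite{Sch03} for these facts.

\subsection{Continuous Greedy}
\label{sec:greedy}

Our algorithms first find some feasible base, then try all values of several guesses, and
return the best feasible base they have seen. We may thus assume $\OPT>0$, and it suffices
to analyze the correct guesses.

The first guess is a number $\Lambda$ with $\OPT\le\Lambda\le2\OPT$. One of the numbers
$2^jf(\{e\})$, with $e\in E$ and $0\le j\le\lceil\log_2n\rceil$, has this property. We
replace $f$ by $\min\{f,\Lambda\}$. This function is monotone and submodular, and it agrees
with $f$ on all subsets of feasible bases. Hence we assume $0\le f\le\Lambda$.

Let $h\colon2^U\to[0,\Lambda]$ be monotone and submodular. Its multilinear extension is
$H(x)=\Ex\,h(R)$, where $R$ contains each $u\in U$ independently with probability $x_u$. We
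use the following standard facts~\cite{CCPV11}. On $[0,1]^U$ we have
$0\le\partial_uH\le\Lambda$ and $-\Lambda\le\partial_u\partial_vH\le0$. In particular,
partial derivatives do not increase when $x$ increases. For every $S\subseteq U$,
\begin{equation}
\label{eq:gradient}
\sum_{u\in S}\partial_uH(x)\ge h(S)-H(x).
\end{equation}
Finally, sampling estimates a partial derivative to within $\gamma\Lambda$, with failure
probability $p$, using $O(\gamma^{-2}\log(2/p))$ evaluations of $h$.

Throughout, $\delta\in(0,1/8)$ is an accuracy parameter and $T=\lceil1/\delta\rceil$.

\begin{lemma}
\label{lem:greedy-step}
Let $E\subseteq U$, and let $x\in[0,1]^U$ satisfy $x_e\le1-1/T$ for all $e\in E$. In time
$\poly(|U|,m,\log\Delta,1/\delta)$ one can compute $y\in P_\beta$ such that, with
probability at least $1-\delta/T$, the point $x'=x+y/T$ satisfies
\[
H(x')-H(x)\ge\frac1T\Bigl(\sum_{o\in O}\partial_oH(x')-\delta\Lambda\Bigr)
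\]
for every feasible base $O$.
\end{lemma}

\begin{proof}
Take $N=\lceil2n^2/\delta\rceil$ steps of length $\alpha=1/(TN)$. At the current point $z$,
estimate $\partial_eH(z)$ to within $\delta\Lambda/(4n)$ for every $e\in E$. Find
$y'\in P_\beta$ maximizing the estimated linear function, and move to $z+\alpha y'$. Let
$y$ be the average of the $N$ points $y'$.

Suppose all estimates are accurate. The indicator vector of $O$ lies in $P_\beta$, so
$y'\cdot\nabla H(z)\ge\sum_{o\in O}\partial_oH(z)-\delta\Lambda/2$. By Taylor's formula the
step gains at least $\alpha y'\cdot\nabla H(z)-\alpha^2n^2\Lambda/2$. Since $z\le x'$, this
is at least $\alpha(\sum_{o\in O}\partial_oH(x')-\delta\Lambda)$. Sum over the steps.
\end{proof}

We will run $T$ rounds, producing points $0=x^0\le x^1\le\cdots\le x^T$. For any $W\ge0$,
\begin{equation}
\label{eq:recurrence}
H(x^t)-H(x^{t-1})\ge\frac{W-H(x^t)}{T}\ \text{ for all }t
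\quad\Longrightarrow\quad
H(x^T)\ge(1-1/e-\delta)W.
\end{equation}
Indeed, the hypothesis gives $W-H(x^T)\le(1+1/T)^{-T}W$, and
$(1+1/T)^{-T}\le(1+1/T)/e$.

\section{Disjoint Quotas}
\label{sec:disjoint}

In this section every weight is zero or a standard unit vector, except in
Section~\ref{sec:rounding}, which applies to arbitrary types.

\begin{theorem}[Disjoint quotas]
\label{thm:disjoint}
Let $\mu=\max_ef(\{e\})$. For FMMSM with $m$ disjoint groups, one can find a feasible set
of expected value at least
\[
(1-1/e-\eps)\OPT-O(m^5/\eps^2)\,\mu
\]
in time $\poly(n,m,1/\eps)$. One can also find a feasible set of expected value at least
$(1-1/e-\eps)\OPT$ in time $n^{O(m^5/\eps^2)}$.
\end{theorem}

\subsection{Rounding with Bounded Error}
\label{sec:rounding}

Put
\[
d_0=\lceil128\tau^4/\delta^2\rceil,\qquad D=2d_0.
\]

\begin{lemma}
\label{lem:rounding}
Given a rational point $x\in P$, one can sample in expected polynomial time a base $B$ with
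the following properties.
\begin{enumerate}[label=(\roman*)]
\item Always, $\sum_{a=1}^\tau\bigl||B\cap E_a|-x(E_a)\bigr|\le D$.
\item For every monotone submodular $g\colon2^E\to[0,\Lambda]$ with multilinear extension
$G$, we have $\Ex\,g(B)\ge G(x)-2\delta\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a point $y\in P$, initially $x$. Let $d$ be the dimension of the smallest face
of $P$ containing $y$. Write $i\sim j$ if $\chi_i-\chi_j$ is parallel to this face. This is
an equivalence relation. The edge directions of a face span its direction space, so
$d=\sum_C(|C|-1)$, where $C$ ranges over the classes.

For a nonzero vector $v$ parallel to the face, a \emph{step along $v$} computes the largest
$t$ with $y+tv\in P$ and $y-tv\in P$, and moves to one of these two points uniformly at
random. The point stays in the face. At least one of the two outcomes lies in a proper
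subface, so $d$ decreases with probability at least $1/2$. Thus, for each value of $d$, the
expected number of steps taken in dimension $d$ is at most $2$.

\paragraph{The algorithm.}
While $d>d_0$, do the following. Pair up elements within each class, obtaining at least
$d/2$ disjoint ordered pairs $(i,j)$ with $i\sim j$. Among them are $K\ge d/(2\tau^2)\ge2$
pairs whose first elements have a common type and whose second elements have a common type.
Choose two different pairs $(i,j)$ and $(i',j')$ among these $K$, uniformly at random. Take
a step along
\[
v=u+u',\qquad u=\chi_i-\chi_j,\qquad u'=\chi_{j'}-\chi_{i'}.
\]
We call this a \emph{double step}. Once $d\le d_0$, take steps along vectors
$\chi_i-\chi_j$ with $i\sim j$ and $i\ne j$ until $y$ is a vertex. Output the corresponding
base.

For these directions, $t$ is the minimum of the coordinates of $y$ on the support of $v$
and of the ratios $(r(S)-y(S))/|v(S)|$ over sets $S$ with $v(S)\ne0$. Fixing the
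intersection of $S$ with the support, we compute $t$ by at most $16$ submodular
minimizations. The same computation decides whether $i\sim j$. Since $|v(S)|\le2$, each
step at most doubles the common denominator of $y$. The number of steps is dominated by a
sum of $n$ geometric variables, so the expected running time is polynomial.

A double step preserves every sum $y(E_a)$. When the double steps end, at most $2d_0$
elements lie in classes with more than one element, and only their coordinates change
afterwards. This proves~(i).

\paragraph{A smoothed objective.}
For the analysis, define
\[
\Phi(y)=\frac1\delta\int_{1-\delta}^1G(sy)\,ds,
\qquad
\kappa_{ij}(y)=-\partial_i\partial_j\Phi(y)\ge0.
\]
The function $\Phi$ is multilinear. Its second derivative along $\chi_i-\chi_j$ is
$2\kappa_{ij}$, so it is convex in each such direction. The function $\varphi(s)=G(sy)$ is
nonnegative, nondecreasing and concave on $[0,1]$. Therefore
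\begin{equation}
\label{eq:sandwich}
(1-\delta)G(y)\le\Phi(y)\le G(y).
\end{equation}
Moreover, summing over ordered pairs of elements,
\begin{equation}
\label{eq:redundancy}
\sum_{i,j}y_iy_j\kappa_{ij}(y)
=-\frac1\delta\int_{1-\delta}^1s^2\varphi''(s)\,ds
\le\frac{\varphi'(1-\delta)}{\delta}
\le\frac{2\Lambda}{\delta}.
\end{equation}
The last inequality uses $(1-\delta)\varphi'(1-\delta)\le\varphi(1-\delta)\le\Lambda$.

\paragraph{The loss in a double step.}
Fix the two pairs, and let $\sigma\in\{t,-t\}$. We have
\begin{equation}
\label{eq:square}
\Phi(y+\sigma v)=\Phi(y+\sigma u)+\Phi(y+\sigma u')-\Phi(y)
+\sigma^2\int_0^1\!\!\int_0^1u^{\mathsf T}\nabla^2\Phi(z_{a,b})\,u'\,da\,db,
\end{equation}
where $z_{a,b}=y+a\sigma u+b\sigma u'$. The integrand equals
$\kappa_{ii'}+\kappa_{jj'}-\kappa_{ij'}-\kappa_{ji'}$, evaluated at $z=z_{a,b}$.

Both points $y\pm tv$ lie in $[0,1]^E$, so $t\le\min\{y_l,1-y_l\}$ for each
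$l\in\{i,j,i',j'\}$. Hence $z_l\le2y_l$ and $1-z_l\le2(1-y_l)$. A nonnegative affine
function on $[0,1]$ therefore at most doubles when its argument moves from $y_l$ to $z_l$.
Now $\kappa_{ij'}$ is nonnegative and multilinear, and it does not depend on coordinates
$i$ and $j'$. It follows that $\kappa_{ij'}(z)\le4\kappa_{ij'}(y)$. Likewise
$\kappa_{ji'}(z)\le4\kappa_{ji'}(y)$. Using $t^2\le y_iy_{j'}$ and $t^2\le y_jy_{i'}$, the
last term of~\eqref{eq:square} is at least
\[
-4\bigl(y_iy_{j'}\kappa_{ij'}(y)+y_jy_{i'}\kappa_{ji'}(y)\bigr).
\]
By convexity, the first three terms on the right of~\eqref{eq:square} sum to at least
$\Phi(y)$ on average over the sign of $\sigma$.

Now average over the $K(K-1)$ choices of the two pairs. The pairs are disjoint, so each
ordered pair of elements occurs at most once as $(i,j')$ or $(j,i')$.
By~\eqref{eq:redundancy}, the expected decrease of $\Phi$ is at most
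\[
\frac{8\Lambda}{\delta K(K-1)}\le\frac{16\Lambda}{\delta K^2}
\le\frac{64\tau^4\Lambda}{\delta d^2}.
\]
All double steps together therefore decrease $\Phi$ in expectation by at most
\[
\sum_{d>d_0}2\cdot\frac{64\tau^4\Lambda}{\delta d^2}
\le\frac{128\tau^4\Lambda}{\delta d_0}\le\delta\Lambda.
\]
By convexity, the remaining steps do not decrease $\Phi$ in expectation. Together
with~\eqref{eq:sandwich}, this gives
$\Ex\,g(B)\ge\Phi(x)-\delta\Lambda\ge G(x)-2\delta\Lambda$.
\end{proof}

\subsection{A Bounded Repair}

Here $\tau\le m+1$. The target $\beta$ and the rank $k$ determine numbers
$z_1,\ldots,z_\tau$ such that a base is feasible exactly when it has $z_a$ elements of
each type $a$. A feasible base can thus be found by matroid intersection. Every
$x\in P_\beta$ satisfies $x(E_a)=z_a$ for all $a$.

\begin{lemma}
\label{lem:disjoint-repair}
Suppose a feasible base exists, and let $B$ be a base with
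$\sum_a\bigl||B\cap E_a|-z_a\bigr|\le D$. In polynomial time one can find a feasible base
$A$ with $|B\setminus A|\le(\tau+1)D/2$.
\end{lemma}

\begin{proof}
Let $M'$ be the partition matroid with capacity $z_a$ on $E_a$. Deleting at most $D/2$
elements from $B$ leaves a common independent set $S$ of $M$ and $M'$. We enlarge it to a
common base by at most $D/2$ augmentations along shortest paths~\cite[Section~41.2]{Sch03}.
It suffices to show that each augmentation deletes at most $\tau$ elements.

Let $p_0,s_1,p_1,\ldots,s_l,p_l$ be a shortest augmenting path, where $s_i\in S$ and
$p_i\notin S$. The path ends at an element whose type is below capacity, and there is an
arc from $p\notin S$ to $s\in S$ whenever $S-s+p$ is independent in $M'$. By minimality, the
types of $p_0,\ldots,p_{l-1}$ are at capacity. Hence $p_{i-1}$ and $s_i$ have the same
type. If $s_i$ and $s_j$ had the same type for some $i<j$, the arc from $p_{i-1}$ to $s_j$
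would shorten the path. Thus $l\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Apply Lemma~\ref{lem:reduction} and put $\delta=\eps/8$. Starting at $0$, apply
Lemma~\ref{lem:greedy-step} $T$ times with $U=E$ and $h=f$. The final point $x$ lies in
$P_\beta$. With probability at least $1-\delta$, all applications succeed. In that
case~\eqref{eq:gradient} and~\eqref{eq:recurrence}, with $W=\OPT-\delta\Lambda$, show that
$x$ has multilinear value at least $(1-1/e-3\delta)\OPT$.

Round $x$ by Lemma~\ref{lem:rounding}. The resulting base $B$ satisfies
$\Ex\,f(B)\ge(1-1/e-8\delta)\OPT$. Repair it by Lemma~\ref{lem:disjoint-repair}. Each
deleted element costs at most $\mu$, so the additive loss is at most $K_0\mu$, where
$K_0=(m+2)D/2=O(m^5/\eps^2)$. This proves the first claim.

For the second, let $q=\lceil3K_0\rceil$. If $k\le q$, enumerate all bases. Otherwise order
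an optimal base $O$ greedily, and guess the set $I$ of its first $q$ elements. Every
$o\in O\setminus I$ has $f(o\mid I)\le f(I)/q$. Contract $I$, delete all elements that
violate this bound, and replace $\beta$ by $\beta-w(I)$. Apply the first algorithm to the
function $S\mapsto f(I\cup S)-f(I)$, and add $I$ to its output. With $\rho=1-1/e-\eps$, the
expected value is at least
\[
f(I)+\rho\,(\OPT-f(I))-f(I)/3\ge\rho\,\OPT.\qedhere
\]
\end{proof}

\section{General Case}
\label{sec:general}

We now allow arbitrary weights in $\{-\Delta,\ldots,\Delta\}^m$, and we avoid enumerating
the most valuable elements.

\begin{theorem}[General case]
\label{thm:general}
There is a randomized algorithm that either correctly reports that no base has weight
$\beta$, or returns a base $A$ with $w(A)=\beta$ and
$\Ex\,f(A)\ge(1-1/e-\eps)\OPT$. It runs in time $C(m,\Delta,\eps)\poly(n)$, where
\[
C(m,\Delta,\eps)=2^{2^{(2m\Delta/\eps)^{O(m/\eps)}}}.
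\]
\end{theorem}

Combining this with Lemma~\ref{lem:reduction} gives the result for quotas.

\begin{corollary}
\label{cor:fair}
FMMSM with $m$ possibly overlapping groups has a randomized $(1-1/e-\eps)$-approximation
that meets all quotas exactly and runs in time $C(m,1,\eps)\poly(n)$.
\end{corollary}

Throughout this section, $\delta=\eps/14$, and $D$ is as in Lemma~\ref{lem:rounding}.

\subsection{A Bounded Repair}

We use the following result, in which $\Gamma=(2m\Delta)^{12m}$.

\begin{theorem}[{\cite[Theorems~1 and~3]{ERW24}}]
\label{thm:erw}
For any bases $A$ and $B$ of a matroid with weights in $\{-\Delta,\ldots,\Delta\}^m$, there
is a base $A'$ with $w(A')=w(A)$ and
$|A'\mathbin{\triangle}B|\le\Gamma\|w(B)-w(A)\|_1$. Moreover, one can find a base of a given
weight, if there is one, in time $(2m\Delta)^{O(\Delta)^m}\poly(n)$.
\end{theorem}

The second part tests feasibility and supplies our initial feasible base. For an integer
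$q\ge0$, define
\[
R(q)=q+\Gamma m\Delta(D+2q).
\]

\begin{lemma}
\label{lem:general-repair}
Let $I$ be a set of $q$ elements that is contained in some feasible base. Let $B$ be a base
with $\|w(B)-\beta\|_1\le m\Delta D$. Then one can find a feasible base $A\supseteq I$ with
$|B\setminus A|\le R(q)$ in time $(2R(q)+1)^\tau\poly(n)$.
\end{lemma}

\begin{proof}
Extend $I$ to a base $B'\subseteq I\cup B$. Then $|B\setminus B'|=|B'\setminus B|\le q$, so
$\|w(B')-\beta\|_1\le m\Delta(D+2q)$. Let $A_0\supseteq I$ be a feasible base. Apply
Theorem~\ref{thm:erw} to the bases $A_0\setminus I$ and $B'\setminus I$ of $M/I$, and add
$I$ to the result. This gives a feasible base $A\supseteq I$ with
$|B'\setminus A|\le\Gamma m\Delta(D+2q)$. Hence $|B\setminus A|\le R(q)$.

For each type, the counts in $A$ and in $B$ differ by at most $R(q)$. Enumerate all count
vectors in this range that have total weight $\beta$. For each one, use weighted matroid
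intersection to find a base that contains $I$, has these counts, and shares as many
elements as possible with $B$. Return the base with the largest overlap.
\end{proof}

\subsection{Slots and a Robust Objective}
\label{sec:slots}

Fix an optimal base $O=\{o_1,\ldots,o_k\}$, ordered so that $o_i$ maximizes the marginal
value with respect to $\{o_1,\ldots,o_{i-1}\}$ among the remaining elements of $O$. Let
$v_i$ be this marginal value, and put $v_i=0$ for $i>k$. The $v_i$ are nonincreasing and sum
to $\OPT$, so $v_i\le\OPT/i$. By submodularity,
\begin{equation}
\label{eq:deletion}
f(O\setminus Z)\ge\OPT-\sum_{o_i\in Z}v_i\qquad\text{for all }Z\subseteq O.
\end{equation}

Protecting more elements makes the repair larger, so we look for a gap in the sequence
$v_i$. Define an increasing sequence by $q_0=0$ and $q_{j+1}=\lceil R(q_j)/\delta\rceil$.
For some $j<T$, the $v_i$ with $q_j<i\le q_{j+1}$ sum to at most $\OPT/T\le\delta\OPT$. We
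guess this $j$ and set
\[
q=\min\{q_j,k\},\qquad Q=q_{j+1},\qquad\theta=\Lambda/Q.
\]
Then
\begin{equation}
\label{eq:gap}
\sum_{q<i\le Q}v_i\le\delta\OPT,\qquad
v_i\le\theta\ \text{ for }i>Q,\qquad
\theta R(q)\le\delta\Lambda.
\end{equation}

We create $q$ \emph{slots}, each with its own copy of the ground set. Formally, let
$U=E\cup(E\times[q])$, and let $\pi\colon U\to E$ map both $e$ and $(e,i)$ to $e$. For
$S\subseteq U$, define
\[
h(S)=\min_{Z\subseteq S\cap E}\bigl(f(\pi(S\setminus Z))+\theta|Z|\bigr).
\]
This is the value left to us by an adversary who may delete elements outside the slots, but
must pay us $\theta$ for each one. For a tuple $\mathbf e=(e_1,\ldots,e_q)\in E^q$, let
$\widehat{\mathbf e}=\{(e_i,i):i\in[q]\}$. Put $\mathbf o=(o_1,\ldots,o_q)$.

\begin{lemma}
\label{lem:robust}
The function $h$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is monotone and submodular, takes values in $[0,\Lambda]$, and can be evaluated in
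polynomial time.
\item $h(O\cup\widehat{\mathbf o})\ge(1-\delta)\OPT$.
\item If $A,B\subseteq E$ and $e_1,\ldots,e_q\in A$, then
$f(A)\ge h(B\cup\widehat{\mathbf e})-\theta|B\setminus A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tilde f(X)=f(\pi(X))$, which is monotone and submodular on $U$. Call $X$
\emph{admissible} for $S$ if $X\subseteq S$ and $S\setminus X\subseteq E$. Then $h(S)$ is
the minimum of $\tilde f(X)+\theta(|S|-|X|)$ over admissible $X$. This is a submodular
minimization problem, and taking $X=S$ shows that $h\le\Lambda$.

Suppose $X$ attains the minimum for $S$, and $X'$ attains it for $S'$. Then $X\cup X'$ is
admissible for $S\cup S'$, and $X\cap X'$ is admissible for $S\cap S'$. Submodularity of
$\tilde f$ and modularity of cardinality give
$h(S\cup S')+h(S\cap S')\le h(S)+h(S')$. If $S\subseteq S'$, then $X'\cap S$ is admissible
for $S$, which gives $h(S)\le h(S')$. This proves~(i).

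For~(ii), let $Z\subseteq O$. The projection of $(O\cup\widehat{\mathbf o})\setminus Z$
still contains $o_1,\ldots,o_q$. By~\eqref{eq:deletion} and~\eqref{eq:gap}, its value is at
least
\[
\OPT-\sum_{o_i\in Z,\ i>q}v_i\ge(1-\delta)\OPT-\theta|Z|.
\]
For~(iii), take $Z=B\setminus A$ in the definition of $h(B\cup\widehat{\mathbf e})$. The
projection of what remains is a subset of $A$.
\end{proof}

\subsection{Safe Tuples}

We also guess the types $a_1,\ldots,a_q$ of $o_1,\ldots,o_q$. Let $z_a$ now denote the
number of elements of type $a$ among $o_{q+1},\ldots,o_k$. The algorithm does not need to
know these numbers.

\begin{definition}[Safe tuple]
\label{def:safe}
A tuple $(e_1,\ldots,e_q)$ is \emph{safe} if $e_i$ has type $a_i$ for every $i$, and
\[
r\bigl(\{e_1,\ldots,e_q\}\cup E_J\bigr)\ge q+\sum_{a\in J}z_a
\qquad\text{for every }J\subseteq[\tau].
\]
\end{definition}

\begin{lemma}
\label{lem:safe}
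The tuple $\mathbf o$ is safe. The entries of any safe tuple are distinct and are contained
in a common feasible base.
\end{lemma}

\begin{proof}
The set $\{o_1,\ldots,o_q\}\cup E_J$ contains $q+\sum_{a\in J}z_a$ elements of the
independent set $O$. Thus $\mathbf o$ is safe.

Let $I$ be the set of entries of a safe tuple. Taking $J=\varnothing$ shows that $I$ is an
independent set of size $q$. Rado's theorem~\cite{Rad42} states that a finite family of
subsets of a matroid has an independent system of distinct representatives if the union of
any $s$ of its members has rank at least $s$. Apply it in $M/I$ to the family consisting of
$z_a$ copies of $E_a\setminus I$ for each $a$. A subfamily that uses exactly the types in
$J$ has at most $\sum_{a\in J}z_a$ members. Its union has rank
$r(I\cup E_J)-q\ge\sum_{a\in J}z_a$ in $M/I$, so the condition holds. The representatives,
together with $I$, form an independent set with the same number of elements of each type as
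$O$. This is a base of weight $\beta$.
\end{proof}

\subsection{Sparsifying the Candidate Set}

For $q\ge1$, put
\[
N=(T+1)^q,\qquad L=(2^\tau N+1)^{q2^\tau N}.
\]
In the next lemma, the algorithm is given neither $o$ nor the sets $X_s$.

\begin{lemma}
\label{lem:candidates}
Given a type $a$ and scores $p\colon E_a\to\mathbb Q$, one can compute in time $L^{O(1)}\poly(n)$ a
set $Y\subseteq E_a$ of size at most $L$ with the following property. For every $o\in E_a$
and all sets $X_1,\ldots,X_N\subseteq E$ of size at most $q-1$, some $e\in Y$ satisfies
$p(e)\ge p(o)$ and
\begin{equation}
\label{eq:replace}
r(X_s\cup E_J+e)\ge r(X_s\cup E_J+o)
\qquad\text{for all }s\in[N],\ J\subseteq[\tau].
\end{equation}
\end{lemma}

\begin{proof}
We build a search tree. Each node stores a sequence $F_{s,J}$ of at most $q$ elements for
every pair $(s,J)$. At the root, all sequences are empty. An element of $E_a$ is
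\emph{available} at a node if it lies outside $\cl(F_{s,J}\cup E_J)$ whenever $F_{s,J}$ is
nonempty. A node with no available element is a leaf. At any other node, choose an
available element $e$ of largest score and add it to $Y$. For each pair with
$|F_{s,J}|<q$, create a child in which $e$ is appended to $F_{s,J}$. The tree has depth at
most $q2^\tau N$, and each node has at most $2^\tau N$ children. So it has at most $L$
nodes.

Fix $o$ and the sets $X_s$. We descend from the root and maintain the following invariant:
whenever $F_{s,J}$ is nonempty,
\[
F_{s,J}\subseteq\cl(X_s\cup E_J)\qquad\text{and}\qquad o\notin\cl(X_s\cup E_J).
\]
The invariant implies that $o$ is available. The element $e$ chosen at the current node
therefore has $p(e)\ge p(o)$. If it satisfies~\eqref{eq:replace}, we are done.

Otherwise, some pair $(s,J)$ has $e\in\cl(X_s\cup E_J)$ and $o\notin\cl(X_s\cup E_J)$.
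Consider the sequence $F_{s,J}$ followed by $e$. Every term after the first lies outside
the closure of $E_J$ and the preceding terms, because it was available when chosen. All
terms lie in $\cl(X_s\cup E_J)$. Hence
\[
|F_{s,J}|\le r(X_s\cup E_J)-r(E_J)\le q-1.
\]
Thus the child for $(s,J)$ exists, and it satisfies the invariant. The tree is finite, so
the descent ends at an element satisfying~\eqref{eq:replace}.
\end{proof}

\subsection{Finding a Feasible Solution of Large Value}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Guess $\Lambda$, the index $j$, and the types $a_1,\ldots,a_q$. Let $H$ be the multilinear
extension of $h$. Start with $x=0\in[0,1]^U$ and empty lists $C_1,\ldots,C_q$, and perform
$T$ rounds of the following two steps.
\begin{enumerate}[label=(\alph*)]
\item For each slot $i=1,\ldots,q$ in turn, compute estimates $p(e)$ of
$\partial_{(e,i)}H(x)$ to within $\delta\Lambda/(2n)$, for all $e\in E_{a_i}$. Apply
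Lemma~\ref{lem:candidates} to obtain $Y$, and guess an element $e\in Y$. Append $e$ to
$C_i$ and increase $x_{(e,i)}$ by $1/T$.
\item Compute $y\in P_\beta$ by Lemma~\ref{lem:greedy-step}, and add $y/T$ to $x$.
\end{enumerate}
At the end, each list has $T$ entries, possibly with repetitions, and the restriction $x_E$
of $x$ to $E$ lies in $P_\beta$. Choose a uniformly random entry $e_i$ from each list $C_i$,
independently. Independently of these choices, round $x_E$ to a base $B$ by
Lemma~\ref{lem:rounding}. Apply Lemma~\ref{lem:general-repair} to
$I=\{e_1,\ldots,e_q\}$ and $B$, obtaining $A$. If some operation fails, abandon the current
sequence of guesses.

\paragraph{The correct guesses.}
We choose the guesses in step~(a) so as to maintain the following invariant:
\begin{equation}
\label{eq:invariant}
\text{every tuple in }(C_1+o_1)\times\cdots\times(C_q+o_q)\text{ is safe.}
\end{equation}
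It holds initially by Lemma~\ref{lem:safe}. When slot $i$ is processed, the product of the
other factors contains at most $N$ tuples. Let $X_1,\ldots,X_N$ be their sets of entries,
with repetitions if needed. Apply Lemma~\ref{lem:candidates} with $o=o_i$, and take the
element $e$ that it provides as the correct guess. By~\eqref{eq:replace}, replacing $o_i$
by $e$ in any tuple of the product keeps that tuple safe. So~\eqref{eq:invariant} is
preserved. Moreover, $p(e)\ge p(o_i)$.

By~\eqref{eq:invariant} and Lemma~\ref{lem:safe}, the set $I$ is always contained in a
feasible base. Lemma~\ref{lem:rounding}(i) gives $\|w(B)-\beta\|_1\le m\Delta D$. The repair
therefore succeeds, and $A$ is a feasible base with $I\subseteq A$ and
$|B\setminus A|\le R(q)$.

\paragraph{The fractional value.}
Along the correct guesses, step~(a) makes at most $Tqn$ estimates, each with fresh
randomness. With polynomially many samples, all are accurate with probability at least
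$1-\delta$. All applications of Lemma~\ref{lem:greedy-step} also succeed with probability at
least $1-\delta$. Condition on both events, and let $x^t$ be the point after round $t$.

Since $H$ is affine in each coordinate, the update of slot $i$ in round $t$ gains exactly
$\partial_{(e,i)}H(x)/T$, where $x\le x^t$ is the current point. As $p(e)\ge p(o_i)$, this
gain is at least
\[
\frac1T\Bigl(\partial_{(o_i,i)}H(x^t)-\frac{\delta\Lambda}{n}\Bigr).
\]
Sum over the $q\le n$ slots and add the gain of step~(b). By~\eqref{eq:gradient},
\[
H(x^t)-H(x^{t-1})
\ge\frac1T\Bigl(\sum_{u\in O\cup\widehat{\mathbf o}}\partial_uH(x^t)-2\delta\Lambda\Bigr)
\ge\frac1T\bigl(h(O\cup\widehat{\mathbf o})-2\delta\Lambda-H(x^t)\bigr).
\]
By Lemma~\ref{lem:robust}(ii) and $\Lambda\le2\OPT$, we may apply~\eqref{eq:recurrence} with
$W=(1-5\delta)\OPT$. The final point thus satisfies
\begin{equation}
\label{eq:fractional}
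H(x)\ge(1-1/e-6\delta)\OPT.
\end{equation}

\paragraph{The value after rounding and repair.}
For $S\subseteq E$, let $g(S)=\Ex_{\mathbf e}\,h(S\cup\widehat{\mathbf e})$, where
$\mathbf e=(e_1,\ldots,e_q)$ is drawn from the lists. Then $g$ is monotone and submodular,
with values in $[0,\Lambda]$. Let $G$ be its multilinear extension.

We claim that $G(x_E)\ge H(x)$. Fix a slot $i$ and any set $S\subseteq U$ of elements
outside that slot. Adding one random entry of $C_i$ to $S$ increases $h$ in expectation by
exactly $\sum_ex_{(e,i)}h((e,i)\mid S)$. Adding each $(e,i)$ independently with probability
$x_{(e,i)}$ increases $h$ by at most this amount, by submodularity. Changing the sampling
rule one slot at a time proves the claim.

Now Lemma~\ref{lem:robust}(iii), inequality~\eqref{eq:gap} and Lemma~\ref{lem:rounding}(ii)
give
\[
\Ex\,f(A)\ge\Ex\,h(B\cup\widehat{\mathbf e})-\theta R(q)
\ge\Ex\,g(B)-\delta\Lambda
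\ge H(x)-3\delta\Lambda.
\]
By~\eqref{eq:fractional}, this is at least $(1-1/e-12\delta)\OPT$. The event we conditioned
on has probability at least $1-2\delta$. The unconditional expectation is therefore at
least $(1-1/e-14\delta)\OPT=(1-1/e-\eps)\OPT$.

\paragraph{The running time.}
We have $\tau\le(3\Delta)^m$ and $D=O(\tau^4/\eps^2)$. Hence
$q_{j+1}+1\le(2m\Delta/\eps)^{O(m)}(q_j+1)$ for every $j$. It follows that $q$, $Q$, $R(q)$,
$\tau$ and $T$ are all at most some $Z=(2m\Delta/\eps)^{O(m/\eps)}$. Thus
$L\le2^{2^{Z^{O(1)}}}$. There are $O(n\log n)$ guesses for $\Lambda$, at most $T\tau^Z$ for
$j$ and the types, and at most $L^{ZT}$ sequences of guesses in step~(a). Each sequence
takes time $2^{2^{Z^{O(1)}}}\poly(n)$, including the repair. This gives the stated bound.
\end{proof}

\section{Discussion}

The ratio in Theorem~\ref{thm:general} is optimal, but its dependence on $m$ is surely not.
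One exponential comes from locating the gap in Section~\ref{sec:slots}. Two more come from
making every combination of candidates safe, although the algorithm uses only one random
combination. Is time $2^{\poly(m/\eps)}\poly(n)$ possible, at least for disjoint groups?

It would also be interesting to determine the best error in Lemma~\ref{lem:rounding}, and
with it the best additive term in Theorem~\ref{thm:disjoint}. Finally, our results do not
improve the known approximation factors when the number of groups is unrestricted and
single elements may be very valuable.

\section*{AI Disclosure}
The results and the text of this paper were produced by an AI system. The proofs have not
been independently refereed.

\end{document}
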